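\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{Minimality and the size of the symplectic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to a conjecture of T.-J.~Li, on a minimal surface of general type
with $p_g>0$ every class of positive square which is not orthogonal to the
canonical class is symplectic. We prove this up to a constant in the volume
inequality, for classes whose $(2,0)$-part vanishes along an irreducible
curve. It follows that, if such a curve exists, Taubes's inequality is the
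only linear constraint on symplectic forms in the K\"ahler deformation class.
We also characterize minimality of arbitrary symplectic four-manifolds by the
size of the symplectic cone.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a closed connected symplectic four-manifold $(X,\omega)$, let
$\CC\subset H^2(X;\R)$ be the set of classes of symplectic forms which can be
joined to $\omega$ by a path of symplectic forms. This is a connected open
cone. Hamilton and Kotschick~\cite{HK} showed that, apart from certain
Hirzebruch surfaces, a K\"ahler surface is minimal in the holomorphic sense
exactly when it is minimal in the symplectic sense. Thus the complex structure
detects whether $\CC$ is constrained by exceptional spheres. The subject of
this paper is how large $\CC$ must be when there are no such spheres.

If $b_2^+=1$, the symplectic cone was determined by Li and Liu~\cite{LL}, by
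inflation along the curves supplied by Seiberg--Witten theory. If $b_2^+>1$,
that theory supplies curves in only finitely many classes. We shall work with
positive currents instead. Throughout, homology and cohomology are identified
by Poincar\'e duality, and $K$ denotes the canonical class.

\subsection{Surfaces of general type}

Let $X$ be a minimal surface of general type with $p_g>0$, and let $\omega$ be
a K\"ahler form. By the work of Witten~\cite{W} and Taubes~\cite{T}, every
class $\alpha$ of a symplectic form inducing the complex orientation satisfies
$$
\alpha^2>0 \quad\text{and}\quad K\cdot\alpha\neq 0 \ ,
$$
with $K\cdot\alpha>0$ if $\alpha\in\CC$. Li~\cite{Li} asked whether these
conditions are sufficient, and the affirmative answer is known as his
symplectic cone conjecture; see~\cite{DL} for related results on torus
fibrations. Write
$$
\alpha=[\re\Omega]+w \ ,
$$
with $\Omega$ a holomorphic two-form and $w$ a real class of type $(1,1)$. The
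conjecture says that $\alpha$ is symplectic whenever $K\cdot w>0$ and
$w^2>-[\re\Omega]^2$.

It is elementary that $\alpha$ is symplectic if $w$ is a K\"ahler class,
compare~\cite{Dr,LZ}. Li and Usher~\cite{LU} obtained further symplectic
classes of type $(1,1)$ by inflating along negative curves. These
constructions stay in the region $w^2>0$. Our main result covers the whole
positive cone and goes a uniform distance beyond it.

\begin{thm}\label{t:main}
Let $X$ be a minimal surface of general type, and let $\KK$ be a compact set
of non-zero holomorphic two-forms, each of which has an irreducible zero set.
There is a constant $c>0$ such that
$$
[\re\Omega]+w\in\CC
$$
for all $\Omega\in\KK$ and all real $(1,1)$-classes $w$ with $K\cdot w>0$ and
$w^2>-c$.
\end{thm}

This falls short of Li's conjecture, since we do not obtain the value
$c=[\re\Omega]^2$. On the other hand, $c$ does not depend on $w$, which ranges
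over an unbounded set and may be arbitrarily close to $K^\perp$. Nothing is
assumed about negative curves, deformations or diffeomorphisms of $X$, so the
theorem applies to rigid surfaces as well. The zero divisor of $\Omega$ may be
singular or multiple. By Bertini's theorem, a general $\Omega$ satisfies the
hypothesis if the canonical system has no fixed part and is not composed with
a pencil.

\begin{cor}\label{c:rescaled}
Suppose that $p_g>0$ and that every canonical divisor of $X$ has irreducible
support. Then there is a $c>0$ such that $\CC$ contains every class
$\alpha=[\re\Omega]+w$ with
$$
K\cdot\alpha>0\quad\text{and}\quad w^2+c\,[\re\Omega]^2>0 \ .
$$
\end{cor}

The linear part of the conjecture follows with no loss.

\begin{cor}\label{c:hull}
Suppose that some canonical divisor of $X$ has irreducible support. Then the
convex hull of $\CC$ is the half-space $\{\alpha \mid K\cdot\alpha>0\}$. Every
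class which is not a real multiple of $K$ has negative area for some
symplectic deformation of the K\"ahler form, and zero area for another.
\end{cor}

In particular, this applies to the fiber of any holomorphic fibration of such
a surface, and to every ample curve whose class is not proportional to $K$.

\subsection{Minimality}

Without a holomorphic two-form there is still a lower bound for the size of
$\CC$, and this bound is equivalent to minimality. For a cone
$C\subset H^2(X;\R)$ we write
$C^*=\{\beta\mid \beta\cdot\alpha\geq0 \text{ for all }\alpha\in C\}$.

\begin{thm}\label{t:min}
A closed symplectic four-manifold is minimal if and only if $\CC$ contains a
non-empty open convex cone $C$ with $C^*\subset\overline C$.
\end{thm}

If $b_2^+=1$, any two classes of positive square satisfy the Hodge inequality
$(A\cdot\alpha)^2\geq A^2\,\alpha^2$. If $b_2^+>1$, this fails by a definite
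factor within every minimal deformation class.

\begin{cor}\label{c:half}
Let $(X,\omega)$ be minimal with $b_2^+>1$. For every class $A$ with $A^2>0$
we have
$$
\inf_{\alpha\in\CC}\frac{(A\cdot\alpha)^2}{\alpha^2}\leq\frac12\,A^2 \ .
$$
\end{cor}

One can take $A=[\omega]$, or $A=K$ when $K^2>0$.

\subsection{Methods and earlier work}

By Sullivan's duality~\cite{S}, the obstructions to taming an almost complex
structure in a given class are closed positive currents. In
Section~\ref{s:currents} we show that negative intersections of such currents
can only come from integral cycles. This is a substitute for Siu's
decomposition~\cite{Siu} in the non-integrable case. It is modelled on the
recent proof of Donaldson's tamed-to-compatible conjecture in~\cite{O}. The
inequality of Lemma~\ref{l:pair} is proved there using heat kernels, and the
cutoff argument of Lemma~\ref{l:chain} is used there to split off the part of
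a current with positive density. We give direct proofs for closed currents,
and apply the cutoff to all level sets of the density in order to produce
integral cycles.

In Section~\ref{s:kahler} we apply this to almost complex structures defined
by holomorphic two-forms. These were used by Lee and Parker~\cite{LP} in
Gromov--Witten theory, where they confine curves in $(1,1)$-classes to the
canonical divisor. The new ingredient is Proposition~\ref{p:est}. It bounds
the amount by which the $(1,1)$-part of a current leaves the positive cone by
the pairing of the current with the holomorphic form.
Theorem~\ref{t:min} is proved in Section~\ref{s:min}. None of the existence
proofs uses gauge theory.

\section{Intersections of positive currents}\label{s:currents}

Let $J$ be a smooth almost complex structure on a closed four-manifold $X$.
Choose a Hermitian metric $g$, with fundamental form $F=g(J\cdot,\cdot)$. We
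identify a complex line in $T_xX$ with its unit bivector $\ell=v\wedge Jv$,
and use $g$ to identify bivectors with two-forms. The self-dual part of $\ell$
is then $\ell^+=F/2$.

A {\it positive current} is a functional on two-forms of the form
$$
T(\beta)=\int\beta_x(\ell)\,d\lambda(x,\ell) \ ,
$$
where $\lambda$ is a finite positive measure on the bundle of complex lines.
We denote by $\mu$ the projection of $\lambda$ to $X$. If $T$ is closed, that
is, if it vanishes on exact forms, we use the same letter for its homology
class. A {\it positive integral cycle} is a closed positive current which is
rectifiable with integer multiplicities. Its homology class is integral,
see~\cite[4.4]{F}.

The following is a version of Sullivan's criterion~\cite{S}.

\begin{lem}\label{l:sullivan}
A class $\alpha$ contains a symplectic form taming $J$ if and only if
$\alpha\cdot T>0$ for every non-zero closed positive current $T$.
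\end{lem}

\begin{proof}
Necessity is clear. The two-forms which are positive on all complex lines form
an open convex cone. If this cone misses the affine space of representatives
of $\alpha$, there is a non-zero functional $T$ which is non-negative on the
cone and non-positive on the affine space. It vanishes on exact forms, and by
the Hahn--Banach and Riesz theorems it is given by a positive measure on the
bundle of complex lines.
\end{proof}

The aim of this section is to prove:

\begin{prop}\label{p:pos}
If $Z\cdot Z'\geq0$ for all positive integral cycles $Z,Z'$, then
$T\cdot T'\geq0$ for all closed positive currents $T,T'$.
\end{prop}

Embed $X$ isometrically in some $\R^N$. Distances, balls and differences of
bivectors will be taken in $\R^N$. We write $\pi_\ell$ for the orthogonal
projection to the plane $\ell$, and $\pi_\ell^\perp=1-\pi_\ell$. In this
section, constants $C$ may depend on the currents, but not on the small
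parameter $r$ or on points of $X$.

Let $T$ be closed and positive. For a vector field $V$ on $X$ we have
$$
(L_VF)(v,Jv)=\langle\nabla_vV,v\rangle+\langle\nabla_{Jv}V,Jv\rangle
=\dv_\ell V \ ,
$$
because $\langle(\nabla_VJ)v,Jv\rangle=0$. Since $T(d\iota_VF)=0$, Cartan's
formula gives $\int\dv_\ell V\,d\lambda=T(\iota_VdF)$. The integrand on the
right vanishes when $V$ lies in $\ell$. Adding the contribution of the second
fundamental form of $X$, we find that for all vector fields $V$ on $\R^N$
\begin{equation}\label{e:var}
\int\dv_\ell V\,d\lambda=\int\langle h(x,\ell),V(x)\rangle\,d\lambda \ ,
\end{equation}
where $h$ is bounded and $h(x,\ell)$ is perpendicular to $\ell$.

Thus $\lambda$ defines a two-dimensional varifold of bounded mean curvature,
and we can use two results of Allard~\cite[5.1, 5.5]{A}, see
also~\cite[Chapter~8]{Si}. First, by the monotonicity formula the density
$$
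\nu(x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\pi r^2}
$$
exists at every point, and
\begin{equation}\label{e:mono}
\mu(B_r(x))\leq Cr^2 \ ,\qquad
\int_{y\neq x}\frac{|\pi_m^\perp(x-y)|^2}{|x-y|^4}\,d\lambda(y,m)\leq C \ .
\end{equation}
Second, if $\nu>0$ holds $\mu$-almost everywhere, then the varifold is
rectifiable with multiplicity~$\nu$.

\begin{lem}\label{l:pair}
There is a $c_0>0$ such that for closed positive currents $T,T'$ and all
small~$r$
$$
T\cdot T'\geq
\frac{c_0}{r^4}\iint_{|x-y|<r}|\ell-m|^2\,d\lambda(x,\ell)\,d\lambda'(y,m)
-\frac{C}{r^2}\,(\mu\times\mu')\{|x-y|<4r\} \ .
$$
\end{lem}

\begin{proof}
Near the diagonal of $X\times X$ consider the section $v=\exp_x^{-1}(y)$ of
the pullback of $TX$ from the first factor. Let $\tau\colon T_yX\to T_xX$ be
parallel transport along the short geodesic. The Jacobi equation gives
$$
\nabla_{(a,b)}v=\tau b-a+O\big(|v|^2(|a|+|b|)\big) \ .
$$
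Take the Mathai--Quillen Thom form of $TX$ for the Levi-Civita
connection~\cite{MQ}, transferred by a radial diffeomorphism to the disk
bundle of radius $3$. On the fibers it is $k(|v|)$ times the volume form,
where $k\geq0$, and $k>0$ on $[0,2]$. All its other terms contain the
curvature, and have degree at most two in the vertical differentials. Its
pullback by $v/r$ is therefore a closed form
$$
\Theta_r=r^{-4}k(|v|/r)\,(\nabla v)^*\mathrm{vol}+O(r^{-2})
$$
which is supported in $\{|v|\leq3r\}$ and is Poincar\'e dual to the diagonal.
Hence $T\cdot T'$ is the integral of $\Theta_r(\ell\times m)$ with respect to
$\lambda\times\lambda'$.

On $\ell\times m$ the form $(\nabla v)^*\mathrm{vol}$ has the value
$\langle\ell,*\tau m\rangle+O(r^2)$. Since $\ell$ and $\tau m$ are
decomposable unit bivectors,
$$
\langle\ell,*\tau m\rangle
=\tfrac12|\ell-\tau m|^2-|\ell^+-\tau m^+|^2 \ .
$$
Now $\ell^+-\tau m^+=(F_x-\tau F_y)/2$ and $\tau m-m$ are both $O(r)$. So this
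expression is at least $\frac14|\ell-m|^2-Cr^2$, and the lemma follows.
\end{proof}

Taking $T'=T$ and using~\eqref{e:mono} we obtain
\begin{equation}\label{e:angle}
\iint_{|x-y|<r}|\ell-m|^2\,d\lambda(x,\ell)\,d\lambda(y,m)\leq Cr^4 \ .
\end{equation}

\begin{lem}\label{l:chain}
Let $T$ be a closed positive current with density $\nu$. Then
$\varphi(\nu)T$ is closed for every smooth function
$\varphi\colon\R\to\R$.
\end{lem}

\begin{proof}
Choose a smooth function $\kappa\geq0$ on $[0,\infty)$ with support in $[0,1)$
and integral $1/\pi$. Set
$$
\kappa_r(z)=r^{-2}\kappa(|z|^2/r^2) \ ,\qquad
\nu_r(x)=\int\kappa_r(x-y)\,d\mu(y) \ .
$$
The smooth functions $\nu_r$ are uniformly bounded and converge to $\nu$ at
every point. For a one-form $\gamma$, closedness of $T$ gives
$$
|T(\varphi(\nu_r)\,d\gamma)|=|T(\varphi'(\nu_r)\,d\nu_r\wedge\gamma)|
\leq C\int|\pi_\ell\nabla\nu_r(x)|\,d\lambda(x,\ell) \ .
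$$
It is enough to show that the last integral tends to zero.

Apply~\eqref{e:var} to the vector fields $y\mapsto\kappa_r(x-y)e$, with
$e\in\R^N$ constant. This yields
$$
\nabla\nu_r(x)=\int\big(\pi_m^\perp\nabla\kappa_r(x-y)
-\kappa_r(x-y)\,h(y,m)\big)\,d\lambda(y,m) \ .
$$
The integrand is perpendicular to $m$, and
$|\pi_\ell\pi_m^\perp|\leq C|\ell-m|$. As $\kappa_r$ is radial, it follows that
$$
|\pi_\ell\nabla\nu_r(x)|\leq C\int_{|x-y|<r}|\ell-m|
\left(\frac{|\pi_m^\perp(x-y)|}{r^4}+\frac1{r^2}\right)d\lambda(y,m) \ .
$$
We integrate over $(x,\ell)$, and use the Cauchy--Schwarz inequality
with~\eqref{e:angle} and the first estimate in~\eqref{e:mono}. The result is
$$
\int|\pi_\ell\nabla\nu_r|\,d\lambda\leq
C\left(\iint_{0<|x-y|<r}\frac{|\pi_m^\perp(x-y)|^2}{|x-y|^4}
\,d\mu(x)\,d\lambda(y,m)\right)^{1/2}+Cr \ .
$$
By the second estimate in~\eqref{e:mono} and dominated convergence, the right
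hand side tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pos}]
The conclusion of Lemma~\ref{l:chain} persists under bounded pointwise limits
of the functions $\varphi$. Hence the positive currents
$$
R=\mathbf 1_{\{\nu=0\}}T \qquad\text{and}\qquad
Z_t=\nu^{-1}\mathbf 1_{\{\nu>t\}}T \quad (t>0)
$$
are closed. By Fubini's theorem,
\begin{equation}\label{e:dec}
T=R+\int_0^\infty Z_t\,dt \ .
\end{equation}
The differentiation theorem for Radon measures shows that $Z_t$ has density
$1$ almost everywhere with respect to its own mass. By Allard's rectifiability
theorem, $Z_t$ is a positive integral cycle.

We claim that $R\cdot S\geq0$ for every closed positive current $S$. Letting
$r\to0$ in Lemma~\ref{l:pair}, and using~\eqref{e:mono} to justify dominated
convergence, we find
$$
R\cdot S\geq-C\int\nu_R\,d\mu_S \ .
$$
The set $\{\nu_R>0\}$ is contained in $\{\nu>0\}$, and so is $\mu_R$-null. As
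$\mu_R$ has positive density at all its points, it is also null for the
Hausdorff measure $\HH^2$, see~\cite[2.10.19]{F}. The growth estimate
in~\eqref{e:mono} for $S$ then shows that it is $\mu_S$-null. This proves the
claim.

Decomposing both $T$ and $T'$ as in~\eqref{e:dec}, we conclude that
$T\cdot T'\geq\iint Z_t\cdot Z'_u\,dt\,du\geq0$.
\end{proof}

\section{Symplectic classes on surfaces of general type}\label{s:kahler}

Let $X$ be a minimal surface of general type, so that $K^2>0$. Fix a K\"ahler
metric whose K\"ahler form satisfies $[\omega]^2=1$. We have
$K\cdot[\omega]>0$, and $|\omega|^2=2$ pointwise. We write $\|\cdot\|$ for the
$L^2$-norm of harmonic representatives. Every real $(1,1)$-class has the form
$$
w=t[\omega]+x \ ,\qquad w^2=t^2-\|x\|^2 \ ,\qquad \|w\|^2=t^2+\|x\|^2 \ ,
$$
with $x$ anti-self-dual. For a holomorphic two-form $\Omega$, the forms
$\omega$, $\re\Omega$ and $\im\Omega$ are self-dual and pointwise orthogonal,
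and $|\re\Omega|=|\im\Omega|$.

Suppose that $\Omega\neq0$ has irreducible zero set $D$. Then $K$ is a
positive multiple of $[D]$. Choose an open neighbourhood $U$ which deformation
retracts to $D$. Since $H_2(U;\R)$ is spanned by $[D]$, we have:
\begin{enumerate}
\item[(a)] the class of a closed current supported in $D$ is a multiple of
$K$;
\item[(b)] there is a neighbourhood $U'\subset U$ of $D$ such that every class
in $K^\perp$ has a representative which vanishes on $U'$.
\end{enumerate}
These are the only consequences of irreducibility that we shall use. The
second one takes care of the classes close to $[\re\Omega]$.

\begin{lem}\label{l:local}
If $\Omega\neq0$ has irreducible zero set, then every class $\alpha$
sufficiently close to $[\re\Omega]$ with $K\cdot\alpha>0$ lies in $\CC$.
\end{lem}

\begin{proof}
Write $\alpha=[\re\Omega]+a[\omega]+u$, with
$a=(K\cdot\alpha)/(K\cdot[\omega])>0$ and $u\in K^\perp$. Both $a$ and $u$ are
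small. By (b) we can choose representatives $\beta_u$ which vanish on $U'$ and
depend linearly on $u$. Consider the closed forms
$$
\re\Omega+a\omega+\sigma\beta_u \ ,\qquad 0\leq\sigma\leq1 \ .
$$
On $U'$ their square is $(\re\Omega)^2+a^2\omega^2>0$. On the compact set
$X\setminus U'$ they are small perturbations of the non-degenerate form
$\re\Omega$. So they are all symplectic. Finally, $\re\Omega+a\omega$ is
joined to $\omega$ by a linear path of symplectic forms.
\end{proof}

For the remaining classes we tilt the complex structure towards $\Omega$.
Choose an angle $\vartheta$ with $|\vartheta|\leq\pi/3$ such that
$\Omega'=e^{i\vartheta}\Omega$ satisfies
\begin{equation}\label{e:phase}
E\cdot[\im\Omega']=0\ \Longrightarrow\ E\cdot[\re\Omega']=0
\qquad\text{for all }E\in H_2(X;\mathbb Z) \ .
\end{equation}
This excludes only countably many angles. For $s>0$ the self-dual form
$$
\eta=\omega+s\re\Omega'
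$$
has no zeros. Let $J(\Omega,s)$ be the orthogonal almost complex structure
with fundamental form $\sqrt2\,\eta/|\eta|$. For a positive current $T$ of
this structure, put $\rho=\mu/(\sqrt2\,|\eta|)$. Since $\ell^+=F/2$, we have
\begin{equation}\label{e:sd}
T(\psi)=\int\langle\psi,\eta\rangle\,d\rho
\qquad\text{for all self-dual forms }\psi \ .
\end{equation}
In particular,
\begin{equation}\label{e:three}
T(\omega)=2\rho(X) \ ,\qquad
T(\re\Omega')=s\int|\re\Omega|^2\,d\rho \ ,\qquad
T(\im\Omega')=0 \ .
\end{equation}
The first formula shows that $\omega$ tames $J(\Omega,s)$. By convexity, the
class of any symplectic form taming $J(\Omega,s)$ lies in $\CC$.

Let $M$ be the maximum of $|\psi(p)|^2$ over all $p\in X$ and all real parts
$\psi$ of holomorphic two-forms with $\|\psi\|=1$.

\begin{prop}\label{p:est}
Suppose that $\Omega\neq0$ has irreducible zero set. Let $T$ be a closed
positive current for $J(\Omega,s)$ with $T(\omega)=1$, and put
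$b=T(\re\Omega')\geq0$. Then
$$
[\re\Omega]\cdot T\geq\tfrac12\,b \ ,
$$
and for every real $(1,1)$-class $w=t[\omega]+x$ we have
$$
w\cdot T\geq t-\|x\|-\tfrac12Msb\,\|x\| \ .
$$
\end{prop}

\begin{proof}
By~\eqref{e:three} we have $[\re\Omega]\cdot T=b\cos\vartheta$, which gives
the first inequality.

Let $Z$ be a positive integral cycle for $J(\Omega,s)$. Then
$Z(\im\Omega')=0$, and so $Z(\re\Omega')=0$ by~\eqref{e:phase}. The second
formula in~\eqref{e:three} shows that $Z$ is supported in $D$. By (a) its
class is a multiple of $K$, and the multiple is non-negative because
$Z(\omega)\geq0$. As $K^2>0$, Proposition~\ref{p:pos} applies, and gives
$T^2\geq0$.

Write the class of $T$ as $[\omega]+y+z$, where $y$ is anti-self-dual and $z$
is the class of the real part of a holomorphic two-form. If $\psi$ is any such
real part with $\|\psi\|=1$, then~\eqref{e:sd} and the Cauchy--Schwarz
inequality give
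$$
T(\psi)^2=s^2\left(\int\langle\psi,\re\Omega'\rangle\,d\rho\right)^2
\leq s^2\int|\psi|^2\,d\rho\int|\re\Omega|^2\,d\rho\leq Msb \ .
$$
Thus $\|z\|^2\leq Msb$. From $0\leq T^2=1-\|y\|^2+\|z\|^2$ we now obtain
$$
\|y\|\leq\sqrt{1+Msb}\leq1+\tfrac12Msb \ .
$$
Since $w\cdot T=t+x\cdot y\geq t-\|x\|\,\|y\|$, the second inequality follows.
\end{proof}

The error in the second inequality is proportional to the gain in the first,
with a factor $s$ that we are free to choose.

\begin{proof}[Proof of Theorem~\ref{t:main}]
If the theorem is false, there are $\Omega_n\in\KK$ and real $(1,1)$-classes
$w_n=t_n[\omega]+x_n$ such that
$$
K\cdot w_n>0 \ ,\qquad w_n^2>-\frac1n \ ,\qquad
\alpha_n=[\re\Omega_n]+w_n\notin\CC \ .
$$
We pass to subsequences without changing the notation. We may assume that
$\Omega_n\to\Omega\in\KK$. Since $K\cdot\alpha_n=K\cdot w_n>0$,
Lemma~\ref{l:local} shows that $\|w_n\|$ is bounded away from zero.

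We may also assume that $w_n/\|w_n\|$ converges to a class $\hat w$. It has
norm one, and satisfies $\hat w^2\geq0$ and $K\cdot\hat w\geq0$. The Hodge
index theorem implies that $\hat w$ lies in the closure of the component of
the positive $(1,1)$-cone containing $K$ and $[\omega]$, and that
\begin{equation}\label{e:Kw}
K\cdot\hat w>0 \ .
\end{equation}
In particular $\hat w\cdot[\omega]\geq1/\sqrt2$, so that $t_n\geq\|w_n\|/2$
for large $n$.

Put $s_n=1/(2M\|w_n\|)$. This is a bounded sequence, and for large $n$
\begin{equation}\label{e:gap}
\|x_n\|-t_n=\frac{-w_n^2}{\|x_n\|+t_n}\leq\frac{2}{n\|w_n\|}
=\frac{4Ms_n}{n} \ .
\end{equation}
No form in the class $\alpha_n$ tames $J(\Omega_n,s_n)$. By
Lemma~\ref{l:sullivan} there is a closed positive current $T_n$ for this
structure with $T_n(\omega)=1$ and $\alpha_n\cdot T_n\leq0$.
Proposition~\ref{p:est} and the choice of $s_n$ give
$$
0\geq\alpha_n\cdot T_n\geq\tfrac14\,b_n+t_n-\|x_n\| \ .
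$$
Combining this with~\eqref{e:three} and~\eqref{e:gap}, we find
\begin{equation}\label{e:conc}
\int|\re\Omega_n|^2\,d\rho_n=\frac{b_n}{s_n}\leq\frac{16M}{n} \ .
\end{equation}

The forms $\eta_n$ are uniformly bounded, so $\mu_n$ is at most a fixed
multiple of $\rho_n$. As $\rho_n(X)=\frac12$, we may assume that the $T_n$
converge weakly to a closed current $T$, with $T(\omega)=1$.
By~\eqref{e:conc}, this current is supported in the zero set of $\Omega$.
By~(a), its class is $K/(K\cdot[\omega])$. On the other hand,
$[\re\Omega_n]\cdot T_n\geq0$ implies $w_n\cdot T_n\leq0$. Dividing by
$\|w_n\|$ and passing to the limit gives $K\cdot\hat w\leq0$, which
contradicts~\eqref{e:Kw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rescaled}]
Apply Theorem~\ref{t:main} to the sphere $\KK$ defined by $[\re\Omega]^2=1$.
As $\CC$ is a cone, this proves the statement for all classes with
$\Omega\neq0$.

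It remains to consider $\alpha=w=t[\omega]+x$ with $w^2>0$ and $K\cdot w>0$.
Then $t>\|x\|$. Choose any $\Omega\in\KK$. In Proposition~\ref{p:est} we have
$b\leq Ms$, so for small $s$ the class $w$ is positive on all non-zero closed
positive currents of $J(\Omega,s)$. By Lemma~\ref{l:sullivan} it lies
in~$\CC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hull}]
Apply Lemma~\ref{l:local} to $\Omega$ and to $-\Omega$. We find a non-empty
open subset $O$ of $K^\perp$ such that both $O$ and $-O$ lie in
$\overline{\CC}$. A class $A$ which is not a multiple of $K$ does not vanish
identically on $O$, and therefore takes both signs on $\CC$. It also takes the
value zero, because $\CC$ is connected.

By Taubes's inequality~\cite{T}, the convex hull of $\CC$ is an open convex
cone contained in $\{K\cdot\alpha>0\}$. We have just shown that it is
contained in no other half-space bounded by a linear hyperplane. It is
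therefore the whole of $\{K\cdot\alpha>0\}$.
\end{proof}

\begin{rem}
Every component of the zero set of $\Omega$ is holomorphic for $J(\Omega,s)$.
So these structures cannot produce classes which are negative on such a
component. This is why the argument does not extend as it stands to reducible
canonical divisors.
\end{rem}

\section{The symplectic cone of a minimal four-manifold}\label{s:min}

Now let $(X,\omega)$ be any closed symplectic four-manifold. We need the
regularity theorem of Rivi\`ere and Tian~\cite{RT}, see also Taubes~\cite{T}.
For an $\omega$-compatible $J$ it says that a positive integral cycle is a
finite sum of closed $J$-holomorphic curves with positive integer
multiplicities.

\begin{proof}[Proof of Theorem~\ref{t:min}]
Suppose that $X$ is minimal, and choose a generic compatible $J$. A somewhere
injective $J$-holomorphic curve $\Sigma$ with connected domain of genus $p$
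then has non-negative index, that is, $K\cdot\Sigma\leq p-1$. It also
satisfies the adjunction inequality $\Sigma^2+K\cdot\Sigma\geq2p-2$, with
equality only if it is embedded; see~\cite{We}. Hence $\Sigma^2\geq p-1$, and
$\Sigma^2<0$ would force $\Sigma$ to be an embedded $(-1)$-sphere. This is
excluded by minimality. Distinct curves intersect non-negatively, so the
hypothesis of Proposition~\ref{p:pos} holds.

Let $P$ be the convex cone of classes of closed positive currents. It is
closed, because the currents with $T(\omega)=1$ form a weakly compact set. Let
$C\subset\CC$ be the open convex cone of classes of symplectic forms
taming~$J$. Lemma~\ref{l:sullivan} gives $\overline C=P^*$, and therefore
$C^*=P$. Proposition~\ref{p:pos} says that $P\subset P^*$. Thus
$C^*\subset\overline C$.

Conversely, suppose that $X$ contains a symplectic $(-1)$-sphere $E$. Its
class is represented by a symplectic sphere for every deformation of $\omega$,
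see~\cite{MP,We}, and compare the discussion in~\cite{HK}. So $E\in C^*$ for
every cone $C\subset\CC$. But $E\notin\overline C$, because all classes in
$\overline{\CC}$ have non-negative square.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:half}]
Let $C$ be as in Theorem~\ref{t:min}, and normalize $A^2=1$. If $A$ vanishes
somewhere on $C$ there is nothing to prove. Replacing $A$ by $-A$ if
necessary, we may therefore assume that $A$ is positive on $C$. Then
$A\in C^*\subset\overline C$. The set
$$
B=\{u\in A^\perp\mid A+u\in C\}
$$
is non-empty, open and convex. Its closure is
$\{u\in A^\perp\mid A+u\in\overline C\}$, and contains~$0$. For $\alpha=A+u$
we have $(A\cdot\alpha)^2/\alpha^2=1/(1+u^2)$. So we have to show that
$\sup_{u\in B}u^2\geq1$.

Suppose instead that $u^2\leq r^2$ on $\overline B$, for some $0<r<1$. Since
$b_2^+>1$, there is an orthogonal splitting $A^\perp=L\oplus L'$, with $L$ of
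signature $(1,b_2^-)$ and $L'$ positive definite, possibly zero. Let $H$ be
one of the two components of $\{v\in L\mid v^2>r^2\}$. It is convex and
disjoint from $B$. Hence there are a non-zero $z\in A^\perp$ and a number
$\gamma$ with
$$
z\cdot u>\gamma\ \text{ for }u\in B \ ,\qquad
z\cdot v\leq\gamma\ \text{ for }v\in H \ .
$$
We have $\gamma\leq0$, because $0\in\overline B$. Let $z_L$ be the component
of $z$ in $L$, so that $z^2\geq z_L^2$.

If $\gamma<0$, we rescale to $\gamma=-1$. The inequality on $H$ then forces
$z_L^2\geq r^{-2}$. The inequality on $B$ says that
$A+z\in C^*\subset\overline C$. Thus $z\in\overline B$ and $z^2>1$, a
contradiction.

If $\gamma=0$, the inequality on $H$ forces $z_L^2\geq0$, and the inequality
on $B$ gives $z\in C^*\subset\overline C$. For $u\in B$ and $t>0$ we then have
$u+tz\in\overline B$. But $(u+tz)^2\geq u^2+2t\,z\cdot u$ is unbounded, which
is again a contradiction.
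\end{proof}

\end{document}
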